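\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{que}{Question}[section]
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\bfk{\mathbf{k}}
\def\kb{{\overline{\mathbf{k}}}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\Aut{\mathsf{Aut}}
\def\Bir{\mathsf{Bir}}
\def\Cl{\mathsf{Cl}}
\def\Pic{\mathsf{Pic}}
\def\Mat{\mathsf{Mat}}
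\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\PGL{\mathsf{PGL}}
\def\Gr{\mathsf{Gr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\begin{document}

\title[Superrigid forms of rational varieties]
{Superrigid forms of rational varieties and singular double spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a quadratic extension $\bfk'/\bfk$ of fields of characteristic zero, we construct in every dimension $n\geq 3$ a Fano variety which is birationally superrigid over $\bfk$ and rational over $\bfk'$. It has exactly two birational transformations over $\bfk$. The proof rests on a superrigidity theorem for double covers of $\P^n$ that allows a singular locus of codimension $3$ and branch points of large multiplicity.
\end{abstract}

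\maketitle

\section{Introduction}

\subsection{Birational superrigidity}
Let $\bfk$ be a field of characteristic zero, with algebraic closure $\kb$. A {\bf Mori fibre space} is a contraction $X'\to S$ of normal projective varieties over $\bfk$, with $\dim S<\dim X'$, such that $X'$ is terminal and $\Q$-factorial, $-K_{X'}$ is relatively ample, and the relative Picard number is $1$. Only divisors defined over $\bfk$ are taken into account here. If a finite group $G$ acts and only $G$-invariant divisors are taken into account, one speaks of a $G$-Mori fibre space.

\begin{defi}
Let $X$ be a terminal Fano variety over $\bfk$ whose class group $\Cl(X)$ has rank $1$. It is {\bf birationally superrigid} if every birational map from $X$ to the total space of a Mori fibre space is an isomorphism.

Similarly, let $G$ be a finite group acting on a terminal Fano variety $X$, with $\Cl(X)^G$ of rank $1$. Then $X$ is {\bf $G$-birationally superrigid} if every equivariant birational map to the total space of a $G$-Mori fibre space is an isomorphism.
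\end{defi}

A superrigid variety is not rational, is not birational to a conic bundle, and satisfies $\Bir(X)=\Aut(X)$.

\subsection{Forms of rational varieties}
The first rigid varieties, found by Segre and Manin, were surfaces that become rational over $\kb$. For instance, a del Pezzo surface of degree $1$ and Picard number $1$ is superrigid, and such surfaces exist over $\R$ (see \cite{Iskovskikh:1996, KSC}). Does this happen in every dimension? The question is most constrained over $\R$, where a single Galois involution must account for the difference between rationality and superrigidity. The usual examples in higher dimension, such as smooth hypersurfaces of index one, do not help, because they remain superrigid over $\kb$.

We answer the question positively. Fix a non-square $c\in\bfk$, and let $J$ be the diagonal matrix $\mathrm{diag}(1,\dots,1,-c)$ of size $n+2$.

\begin{thmA}
Let $n\geq 3$, and let $M$ be a general $n\times(n+2)$ matrix of linear forms in $y_0,\dots,y_n$ with coefficients in $\bfk$. Let $X\subset\P(1,\dots,1,n)$ be the $n$-dimensional variety defined by
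\[
w^2=\det\left(M\,J\,M^{t}\right).
\]
Then
\begin{enumerate}
\item $X$ is a terminal Fano variety with $\Cl(X)=\Z K_X$, and it is birationally superrigid over $\bfk$;
\item the group $\Bir(X)$ has order $2$;
\item $X$ is rational over $\bfk(\sqrt c)$.
\end{enumerate}
\end{thmA}

Here, ``general'' refers to a non-empty Zariski open condition, so such matrices exist over every $\bfk$.

\begin{eg}
For $\bfk=\R$ and $c=-1$, the equation says that $w^2$ is the sum of the squares of the maximal minors of $M$. Thus $X(\R)$ is Zariski dense. The field $\R(X)$ has only one non-trivial $\R$-automorphism, and it becomes $\C(x_1,\dots,x_n)$ when $\sqrt{-1}$ is adjoined.
\end{eg}

\begin{rem}
For $n=3$, superrigidity follows from the theorem of Cheltsov and Park on nodal sextic double solids \cite{Cheltsov-Park}. That article also uses quadratic twists to lower the rank of the class group. Rational sextic double solids whose class group has rank $2$ are studied by Zikas in \cite{Zikas}. For $n\geq 4$, we know of no earlier example of a real superrigid variety with a rational complexification.
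\end{rem}

\subsection{Singular double spaces}
A {\bf double space} is a double cover $\pi\colon X\to\P^n$ branched along a reduced hypersurface $B$. We denote by $H$ the pull-back of the hyperplane class and by $\sigma$ the covering involution. If $B$ has degree $2n$, then $-K_X=H$.

Smooth double spaces with $\deg B=2n\geq 6$ are superrigid, by results of Iskovskikh and Pukhlikov \cite{Iskovskikh:1980, Pukhlikov}. Isolated ordinary singularities are treated in \cite{Cheltsov, Cheltsov-Park}, and some singular loci of positive dimension in \cite{Mullany}. The varieties of Theorem~A are not $\Q$-factorial over $\kb$, they are singular in codimension $3$, and the multiplicities of their branch divisors are unbounded as $n$ grows (Remark~\ref{rem:mult}). To handle them we use the following condition; the notation is recalled in Section~\ref{par:valuations}.

\begin{defi}\label{def:mild}
A hypersurface $B\subset\P^n$, $n\geq 3$, is {\bf mildly singular} if the following properties hold over $\kb$:
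\begin{itemize}
\item[(a)] the intersection of $B$ with a general $\P^3$ is a surface with at most ordinary double points;
\item[(b)] for every subvariety $W\subset\P^n$ of codimension $\geq 3$, with ideal $I_W$, the pair $(\P^n,B\cdot I_W)$ is log canonical at the generic point of $W$.
\end{itemize}
\end{defi}

By (a), $\Sing(B)$ has codimension $\geq 3$ in $\P^n$.

\begin{thmB}
Let $X$ be a double space over $\bfk$, branched along a mildly singular hypersurface of degree $2n$ in $\P^n$, $n\geq 3$. Then $X$ is terminal. If $G\subset\Aut(X)$ is a finite group, possibly trivial, and $\Cl(X)^G$ has rank $1$, then $X$ is $G$-birationally superrigid.
\end{thmB}

\begin{eg}
Suppose that all singular points of $B$ are double points whose tangent cone has rank $\geq 3$. Then (a) is clear. At the generic point of a subvariety $W\subset\Sing(B)$, a general element of $I_W$ cuts $B$ along a double point of rank $\geq 2$, which is log canonical; so (b) follows from inversion of adjunction. For $n=3$, we recover the theorem of Cheltsov and Park.
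\end{eg}

\subsection{Involutions in the Cremona group}
One may replace the Galois involution by $\sigma$. This gives a statement over the complex numbers, which for $n=3$ also follows from \cite[Theorem 2]{Zikas}.

\begin{corC}
For every $n\geq 3$, there is a rational complex Fano variety of dimension $n$ which is $G$-birationally superrigid for a group $G$ of order $2$. The Cremona group $\Bir(\P^n_\C)$ contains an involution whose centralizer has order $2$.
\end{corC}

\subsection{Strategy}
We have to bound the order of a mobile linear system along every divisorial valuation. As in Corti's method \cite{Corti:2000}, inversion of adjunction reduces this to a lower bound for a log canonical threshold on a hyperplane section. This bound, Theorem~\ref{thm:lc}, is the main new ingredient.

To prove it, we project a cycle of codimension $2$ onto a hypersurface, following Pukhlikov and de Fernex, Ein and Musta\c{t}\u{a} (see \cite{dFEM}). Their estimate concerns smooth morphisms, whereas our projection is a family of hyperelliptic curves with arbitrarily bad fibres. We replace it by a Dirichlet energy estimate on a tree of discs. The singularities of $B$ enter only through the distance, in this tree, from the given valuation to the root or to a valuation which is fixed by $\sigma$.

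\section{Divisorial valuations and the Noether--Fano inequality}\label{par:valuations}

This section fixes notation and collects the standard results that we use. Singularities and valuations are always considered over $\kb$.

\subsection{Log discrepancies}
A {\bf divisorial valuation} of a function field $L/\kb$ is a valuation $v=\lambda\ord_E$, where $E$ is a prime divisor on a normal model of $L$ and $\lambda\in\Q_{>0}$. Its restriction to a subfield containing $\kb$ is trivial or divisorial, and its extensions to a finite extension of $L$ are divisorial. For a non-zero rational form $\omega$ of top degree, set
\[
v(\omega)=\lambda\,(1+\ord_E\omega).
\]
By the ramification formula, this number does not change under finite extensions of $L$.

Let $Y$ be a normal Gorenstein model of $L$ on which $v$ has a centre. The {\bf log discrepancy} $A_Y(v)$ is $v(\omega)$, where $\omega$ generates $K_Y$ at the generic point of the centre. We write $A_Y(E)$ for $A_Y(\ord_E)$. Given an effective $\Q$-Cartier divisor $\Delta$, an ideal $\fa$ and $t\geq 0$, the pair $(Y,\Delta\cdot\fa^t)$ is {\bf log canonical} if
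\[
A_Y(v)\geq v(\Delta)+t\,v(\fa)
\]
for all such $v$. If $X\to\P^d$ is a double space with branch divisor $B$, then
\begin{equation}\label{eq:cover}
A_X(v)=A_{\P^d}(v)-\tfrac12\,v(B),
\end{equation}
where $v$ also denotes the restriction of $v$ to the function field of $\P^d$.

\subsection{Log canonical pairs}\label{par:facts}
We shall use the following facts.

\begin{itemize}
\item[(P1)] {\sl Bertini} \cite[\S 4]{Kollar}. A log canonical pair on an open subset of a projective space restricts to a log canonical pair on a general linear subspace. If $\fa$ is the base ideal of a linear system, $t\leq 1$, and $(Y,\Delta\cdot\fa^t)$ is log canonical, then so is $(Y,\Delta+tD)$ for a general member $D$.

\item[(P2)] {\sl Adjunction and its inversion} \cite{Kawakita}. Let $S\subset Y$ be a normal Cartier prime divisor, not contained in the support of $\Delta$. Then $(Y,S+\Delta)$ is log canonical near a point $x\in S$ if and only if $(S,\Delta_{\vert S})$ is log canonical near $x$.

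\item[(P3)] If $\Gamma\subset\P^d$ is an effective divisor of degree $e>0$, then $(\P^d,\frac1e\Gamma)$ is log canonical, because the multiplicities of $\Gamma$ are at most $e$ \cite[\S 8]{Kollar}.

\item[(P4)] Suppose that $Y$ is smooth at the generic point of a subvariety $W$ of codimension $2$, and that $\mult_W\Delta\leq 1$. Then $A_Y(E)\geq 1+\ord_E\Delta$ for every divisor $E$ with centre $W$ \cite[Theorem 4.5]{Kollar-Mori}.
\end{itemize}

\subsection{The Noether--Fano inequality}
A linear system $\cL$ is {\bf mobile} if it has no fixed component. We denote by $\ord_E\cL$ the order along $E$ of a general member. The next criterion is classical (see \cite{Corti:1995}). We include the proof, since we need it over $\bfk$ and with a group action.

\begin{pro}\label{pro:NF}
Let $X$ be a Gorenstein Fano variety over $\bfk$. Assume that, over $\kb$,
\begin{equation}\label{eq:canonical}
\ord_E\cL\leq m\,(A_X(E)-1)
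\end{equation}
for every $m\geq 1$, every mobile system $\cL\subset\vert{-mK_X}\vert$ and every exceptional divisor $E$ over $X$. Then $X$ is terminal, and it is $G$-birationally superrigid for every finite group $G\subset\Aut(X)$ such that $\Cl(X)^G$ has rank $1$.
\end{pro}

\begin{proof}
For large $m$, the members of $\vert{-mK_X}\vert$ containing the centre of $E$ form a mobile system. So $A_X(E)>1$, and $X$ is terminal.

Let $X'\to S$ be a $G$-Mori fibre space and let $\varphi\colon X\dasharrow X'$ be an equivariant birational map. Choose an invariant ample divisor $\Theta$ on $S$, with $\Theta=0$ if $S$ is a point, and an invariant free linear system in $\vert{-m'K_{X'}}+\Theta\vert$ for some $m'>0$. Let $\cL$ be its strict transform on $X$. After passing to a multiple, $\cL\subset\vert{-mK_X}\vert$ for some $m\geq 1$. On a common resolution $Z$, with $\cL_Z$ the corresponding free system, we have
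\begin{align*}
K_Z+\tfrac1m\cL_Z&\sim_\Q\textstyle\sum_E e(E)\,E, & e(E)&=A_X(E)-1-\tfrac1m\ord_E\cL,\\
K_Z+\tfrac1{m'}\cL_Z&\sim_\Q\tfrac1{m'}\Theta+\textstyle\sum_E e'(E)\,E, & e'(E)&=A_{X'}(E)-1.
\end{align*}
All coefficients are non-negative. Pushing the first relation to $X'$ and restricting to a general fibre over $S$, we get $m'\geq m$. Pushing the second to $X$, we get $m\geq m'$. So the right-hand sides are $\Q$-linearly equivalent. The first one is exceptional over $X$, hence is the only effective $\Q$-divisor in its class. Therefore $S$ is a point and $e=e'$.

Let us compare the prime divisors of $X$ and of $X'$, viewed as valuations. A prime divisor of $X$ satisfies $e'(E)=e(E)=0$; as $X'$ is terminal, it is a divisor on $X'$. Conversely, the sum of the prime divisors of $X'$ that are exceptional over $X$ is $G$-invariant and defined over $\bfk$. If it were non-zero, it would be $\Q$-linearly equivalent to a positive multiple of $-K_{X'}$, and pushing forward to $X$ would give $K_X\sim_\Q0$. Thus the two sets of valuations coincide, and $\varphi$ is an isomorphism in codimension $1$ (see \cite[\S 5.2]{Cantat-Cornulier}). It identifies the anticanonical rings of two Fano varieties, so it is an isomorphism.
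\end{proof}

\section{A log canonical threshold on double covers}\label{par:lc}

In this section and the next one, we work over $\kb$. Our goal is the following estimate, in which the degree of $B$ is arbitrary.

\begin{thm}\label{thm:lc}
Let $\pi\colon X\to\P^d$ be a double space of dimension $d\geq 2$, and let $U\subset\P^d$ be an open set on which $(\P^d,B)$ is log canonical. Let $D_1$, $D_2\in\vert mH\vert$ be divisors without common component. Then
\[
\min\left(v(D_1),v(D_2)\right)\leq m\,A_X(v)
\]
for every divisorial valuation $v$ whose centre meets $\pi^{-1}(U)$.
\end{thm}

Denote the left-hand side by $\mu$. Equation~\eqref{eq:cover} gives $A_X(v)\geq\frac12A_{\P^d}(v)>0$. So we may assume $\mu>0$, which means that the centre of $v$ lies in $Z=D_1\cap D_2$.

\subsection{Projection from a point}
Choose a point $p\notin B\cup\pi(Z)$, and a hyperplane through $p$ that does not contain the image of the centre of $v$. On its complement, take coordinates $(y,z)\in\A^{d-1}\times\A^1$ in which the projection from $p$ is $(y,z)\mapsto y$. Over this chart, $X$ has an equation $w^2=f(y,z)$ and $D_j$ has an equation $g_j(y,z,w)=0$. Since $p\notin B$, we may assume that $f$ is monic in $z$. Since $B$ is reduced, $f$ has simple roots in an algebraic closure $\Omega$ of $\kb(y)$.

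The projection $Z\to\P^{d-1}$ is finite. The direct image of the cycle $D_1\cdot D_2$ is a divisor of degree $2m^2$; let $R(y)$ be its equation. As $v(R)>0$, the valuation $v$ is non-trivial on $\kb(y)$.

Extend $v$ to $\Omega(z,w)$. For $b\in\Omega$ and $s\in\Q$, define a valuation of $\Omega(z)$ by
\[
v_{b,s}\Big(\sum_i a_i(z-b)^i\Big)=\min_i\,\big(v(a_i)+is\big).
\]
The restriction of $v$ to $\Omega(z)$ is of this form. Indeed, its residue field has transcendence degree $d-1$ over $\kb$, so it is transcendental over the residue field of $\Omega$. Factoring a rational function whose residue is transcendental, we find $b_0,\tau\in\Omega$ such that $(z-b_0)/\tau$ has value $0$ and transcendental residue. Then $v=v_{b_0,r}$ on $\Omega(z)$, with $r=v(\tau)$.

Let $K\subset\Omega$ be a finite extension of $\kb(y)$ containing $b_0$, $\tau$ and the roots of $f$. The inequality to be proved is homogeneous in $v$, so we rescale $v$ to have $v(K^*)=\Z$. Let $\cO\subset K$ be the valuation ring, $t$ a uniformizer, and $\kappa$ the residue field. The roots of $f$ lie in $\cO$. Since $v(z)\geq 0$, we have $b_0\in\cO$ and $r\in\Z_{\geq0}$. Set
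\[
a=v(dy_1\wedge\dots\wedge dy_{d-1}),\qquad
\ell=\mathrm{length}_\cO\;\cO[z,w]/(w^2-f,\,g_1,\,g_2).
\]
Thus $a$ is the log discrepancy of $v$ on $\P^{d-1}$.

\begin{lem}\label{lem:upper}
We have $\ell\leq 2m^2a$ and $r\geq 1$.
\end{lem}

\begin{proof}
The ring $N=\kb[y,z,w]/(w^2-f,g_1,g_2)$ is a finite Cohen--Macaulay $\kb[y]$-module of codimension $1$. Locally on $\A^{d-1}$, it is therefore the cokernel of a square matrix, whose determinant is $R$ up to a unit. Tensoring with $\cO$ gives $\ell=v(R)$, and (P3) gives $v(R)\leq 2m^2a$.

If $r=0$, the centre of $v$ on $\Spec\cO[z,w]/(w^2-f)$ is a component of the fibre $\{t=0\}$. Both $g_1$ and $g_2$ vanish on it, which contradicts the finiteness of $\ell$.
\end{proof}

\subsection{The tree of discs}
For $b\in\cO$ and $s\in\Z_{\geq0}$, the valuation $v_{b,s}$ of $K(z)$ depends only on the disc $b+t^s\cO$, and we identify the two. The {\bf children} of this disc are the discs $b'+t^{s+1}\cO$ that it contains, and it is their {\bf parent}. Let $\cT$ be the tree formed by $\cO$ and by all discs contained in $b_0+t\cO$. We call $\cO$ the {\bf origin} of $\cT$. The valuation $v$ determines a vertex at distance $r$ from the origin. (This is a part of the Berkovich line; see \cite{Baker-Rumely}.)

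Writing $z=b+t^sz'$, we find $v_{b,s}(dy_1\wedge\dots\wedge dy_{d-1}\wedge dz)=a+s$. For a vertex $u=v_{b,s}$ of $\cT$, set
\begin{equation}\label{eq:theta}
\theta(u)=A_{\P^d}(u)-u(f)=a+s-\sum_{f(\xi)=0}\min\big(s,\,v(b-\xi)\big).
\end{equation}
The centre of $u$ on $\Spec\cO[z]$ contains the closed point $(t,z-b_0)$, which is the centre of $v$. Hence the centre of $u$ on $\P^d$ meets $U$, and
\begin{equation}\label{eq:theta-positive}
\theta(u)\geq 0\quad\text{for every vertex $u$ of $\cT$.}
\end{equation}

A vertex is {\bf split} if it has two extensions to $K(z,w)$. Suppose that $v_{b,s}$ is split, and write $f(b+t^sz')=t^j\tilde f(z')$, where $\tilde f\in\cO[z']$ has non-zero reduction. This reduction is then a square in $\kappa(z')$. Consequently, {\sl every child of a split vertex contains an even number of roots of $f$.}

\begin{lem}\label{lem:path}
There is a path in $\cT$, without repeated vertices and of length $\delta\leq\theta(v)$, which starts at $v$ and ends either at the origin or at a non-split vertex.
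\end{lem}

\begin{proof}
Start at $v$. As long as the current vertex $u$ is split and is not the origin, move as follows.

If $u$ contains no root of $f$, go to its parent. The sum in \eqref{eq:theta} does not change, so $\theta$ decreases by $1$.

If $u$ contains a root, go to a child containing a root. This child contains $j\geq 2$ roots, so $\theta$ changes by $1-j\leq -1$.

Thus $\theta$ decreases by at least $1$ at each step. By \eqref{eq:theta-positive}, the process stops after at most $\theta(v)$ steps.
\end{proof}

\subsection{Intersection numbers and energy}

\begin{lem}\label{lem:lower}
We have $\ell\geq 2\mu^2/(r+\delta)$.
\end{lem}

\begin{proof}
{\bf Step 1.--} Let $\cT_0\subset\cT$ be the union of the segment from the origin to $v$ and of the path given by Lemma~\ref{lem:path}. Blowing up successively smooth $\kappa$-points of the special fibre of $\Spec\cO[z]$, we obtain a regular surface $\cX$ whose special fibre is reduced, with one component $F_u$ for each vertex $u$ of $\cT_0$. The valuation of $F_u$ is $u$, the curve $F_u$ is complete unless $u$ is the origin, and $F_u\cdot F_{u'}=1$ when $u$ and $u'$ are adjacent.

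Let $\nu\colon\cY\to\cX$ be the normalization of $\cX$ in $K(z,w)$. On this normal surface we use Mumford's rational intersection numbers \cite{Mumford}, with degrees counted over $\kappa$. They are non-negative for distinct prime divisors. Write $\mathrm{div}(t)=\sum_En_EE$ on $\cY$, and set
\[
\phi(E)=\frac{1}{n_E}\min\left(\ord_Eg_1,\ord_Eg_2\right),\qquad
\Phi=\sum_E\phi(E)\,n_EE.
\]
One of the components above $F_v$ satisfies $\phi(E)=\mu$. Since $\ell$ is finite, $\phi$ vanishes above the origin; so the support of $\Phi$ is complete.

Replace $g_1$ and $g_2$ by two general $\kb$-linear combinations of them. Then $\mathrm{div}(g_j)=\Phi+\Gamma_j$, where $\Gamma_1$ and $\Gamma_2$ are effective and horizontal, with no common component. The length $\ell$ is the degree of the zero cycle of $g_2$ on the curve $\{g_1=0\}\subset\Spec\cO[z,w]/(w^2-f)$. It can be computed on the strict transform $\Gamma_1$ of this curve. Since $(\Phi+\Gamma_1)\cdot\Phi=0$, we get
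\[
\ell=\Gamma_1\cdot\Phi+\Gamma_1\cdot\Gamma_2\geq\Gamma_1\cdot\Phi=-\Phi^2.
\]

{\bf Step 2.--} Each complete component $E$ satisfies $E\cdot\mathrm{div}(t)=0$. Using this relation to eliminate the self-intersections, we obtain
\begin{equation}\label{eq:energy}
-\Phi^2=\sum_{\{E,E'\}}n_En_{E'}\,(E\cdot E')\,\big(\phi(E)-\phi(E')\big)^2,
\end{equation}
the sum being over pairs of distinct components. All its terms are non-negative.

For a vertex $u$ of $\cT_0$ and a component $E$ above $F_u$, set
\[
\alpha(u)=\tfrac12\big(\phi(E)+\phi(\sigma E)\big),\qquad
\beta(u)=\tfrac12\big\vert\phi(E)-\phi(\sigma E)\big\vert.
\]
Let $\{u,u'\}$ be an edge of $\cT_0$. The pairs $(E,E')$ with $E$ above $F_u$ and $E'$ above $F_{u'}$ have total weight $\nu^*F_u\cdot\nu^*F_{u'}=2$ in \eqref{eq:energy}. The pairs $(E,E')$ and $(\sigma E,\sigma E')$ have the same weight, and the mean of the two corresponding squares is
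\[
\big(\alpha(u)-\alpha(u')\big)^2+\big(\beta(u)\pm\beta(u')\big)^2.
\]
As $\beta\geq 0$, it follows that
\begin{equation}\label{eq:energy2}
\ell\geq 2\sum_{\{u,u'\}}\Big(\big(\alpha(u)-\alpha(u')\big)^2+\big(\beta(u)-\beta(u')\big)^2\Big),
\end{equation}
where the sum is over the edges of $\cT_0$.

{\bf Step 3.--} The function $\alpha$ vanishes at the origin, so $\alpha(v)$ is a sum of $r$ increments along distinct edges. The function $\beta$ vanishes at the origin and at every non-split vertex, so $\beta(v)$ is a sum of $\delta$ increments along distinct edges. By \eqref{eq:energy2} and the Cauchy--Schwarz inequality,
\[
\ell\geq\frac{2\,(\alpha(v)+\beta(v))^2}{r+\delta}.
\]
Finally, $\alpha(v)+\beta(v)\geq\mu$.
\end{proof}

\subsection{Conclusion}
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $\mu^2\leq m^2a(r+\delta)$. Moreover $a+r=A_{\P^d}(v)$, and $\delta\leq A_{\P^d}(v)-v(f)$ by Lemma~\ref{lem:path}. Thus
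\[
\frac\mu m\leq\frac{a+r+\delta}{2}\leq A_{\P^d}(v)-\frac12v(f)=A_X(v),
\]
and Theorem~\ref{thm:lc} is proved.

\begin{eg}
The estimate is sharp. Take $d=2$, let $x$ be a node of $B$, and let $D_1$ and $D_2$ be the preimages of two lines through $x$. The exceptional curve of the minimal resolution of $X$ above $x$ has log discrepancy $1$, and both $D_j$ have order $1$ along it.
\end{eg}

\section{Mobile linear systems on double spaces}

Let $\pi\colon X\to\P^n$ be as in Theorem~B, so that $-K_X=H$. By Proposition~\ref{pro:NF}, Theorem~B is a consequence of the following statement.

\begin{thm}\label{thm:canonical}
Let $\cL\subset\vert mH\vert$ be a mobile linear system, and let $E$ be an exceptional divisor over $X$. Then $\ord_E\cL\leq m(A_X(E)-1)$.
\end{thm}

We denote by $W'\subset X$ the centre of $E$, by $W\subset\P^n$ its image, and by $D_1$, $D_2$ two general members of $\cL$.

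\subsection{Centres of codimension at least $3$}
Let $q\geq 3$ be the codimension of $W$. Let $\Lambda\subset\P^n$ be a general linear subspace of dimension $q$, and set $X_\Lambda=\pi^{-1}(\Lambda)$. On a resolution of $X$ containing $E$, the preimage of $\Lambda$ is smooth and meets $E$ transversally at general points. A component $E_\Lambda$ of this intersection is a divisor over $X_\Lambda$, centred above a point $x\in\Lambda\cap W$, and
\[
A_{X_\Lambda}(E_\Lambda)=A_X(E).
\]

Near $x$, the ideal $I_W$ restricts to the maximal ideal $\fm_x$ of $\Lambda$. By Definition~\ref{def:mild}(b) and (P1), the pair $(\Lambda,B_{\vert\Lambda}\cdot\fm_x)$ is log canonical near $x$. Let $\Pi\subset\Lambda$ be a general hyperplane through $x$. Then $(\Lambda,B_{\vert\Lambda}+\Pi)$ is log canonical near $x$ by (P1), and so is $(\Pi,B_{\vert\Pi})$ by (P2).

The hypersurface $B_{\vert\Pi}$ is smooth outside $\{x\}\cup\Sing(B)$, hence outside a subset of codimension $\geq 2$ in $\Pi$. So $X_\Pi=\pi^{-1}(\Pi)$ is a normal double space of dimension $q-1\geq 2$. The components of $D_1\cap D_2\cap X_\Lambda$ have dimension $q-2\geq 1$, so none of them lies in $X_\Pi$. Therefore $D_1$ and $D_2$ have no common component on $X_\Pi$, and Theorem~\ref{thm:lc} applies.

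Let $D$ be a general member of the pencil spanned by $D_1$ and $D_2$. By Theorem~\ref{thm:lc} and (P1), the pair $(X_\Pi,\frac1mD)$ is log canonical above a neighbourhood of $x$. By (P2), the same holds for $(X_\Lambda,X_\Pi+\frac1mD)$. Hence
\[
A_X(E)\geq\ord_{E_\Lambda}(X_\Pi)+\tfrac1m\ord_{E_\Lambda}(D)\geq 1+\tfrac1m\ord_E\cL.
\]

\subsection{Centres of codimension $2$}
Now $X$ is smooth at the generic point of $W'$. By (P4), it suffices to show that $\mu=\mult_{W'}\cL$ is at most $m$. Suppose that $\mu>m$. From
\[
2m^2=D_1\cdot D_2\cdot H^{n-2}\geq\mu^2\,(W'\cdot H^{n-2})
\]
we deduce that $W'\cdot H^{n-2}=1$. So $W$ is a linear subspace and $W'\to W$ is birational. We exclude this with the classical test curves (compare \cite{Iskovskikh:1980, Cheltsov-Park}).

\subsubsection{The case $W\subset B$}
A general point $x$ of $W$ is a smooth point of $B$. Let $C$ be the preimage of a general line tangent to $B$ at $x$. Such lines sweep out a hyperplane, so no component of $C$ lies in the base locus of $\cL$. The cycle $C$ has multiplicity $2$ at the point above $x$, which is a smooth point of $X$. A general $D\in\cL$ thus satisfies $2m=D\cdot C\geq 2\mu$, a contradiction.

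\subsubsection{The case $W\not\subset B$}
Intersect with a general $\P^3$. Then $B$ becomes a nodal surface of degree $2n$, and $W$ becomes a line $l$ whose preimage is the union of two smooth rational curves $C$ and $C'$. The equation of $B$ restricts to a square on $l$, so the number $j$ of nodes on $l$ is at most $n$.

Let $S$ be the preimage of a general plane containing $l$. This plane cuts $B$ along a curve whose only singularities are $j$ nodes on $l$. So $S$ has $j$ ordinary double points, all lying on $C\cap C'$, and $K_S=(n-3)H$. The adjunction formula on the minimal resolution of $S$ gives
\[
C^2=C'^2=1-n+\frac j2\leq 0.
\]
For a general $D\in\cL$, write $D_{\vert S}=\lambda C+\lambda'C'+D_0$, where $D_0$ is effective and contains neither curve. Up to exchanging $C$ and $C'$, we have $\lambda\geq\lambda'$ and $\lambda\geq\mu$. Since $C+C'\sim H$, we have $C\cdot C'=1-C'^2$, and
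\[
m=D\cdot C'\geq\lambda(1-C'^2)+\lambda'C'^2=\lambda-(\lambda-\lambda')\,C'^2\geq\mu.
\]
This contradiction proves Theorem~\ref{thm:canonical}, hence Theorem~B.

\section{Gram determinants}

We now turn to the varieties of Theorem~A. Let $\Mat$ be the space of $n\times(n+2)$ matrices, and let $\mathcal B\subset\Mat$ be the hypersurface defined by
\[
F(M)=\det(MJM^t).
\]
A general matrix of linear forms is a general linear embedding $\P^n\to\P(\Mat)$. We denote by $f$ and $B$ the pull-backs of $F$ and $\mathcal B$; they have degree $2n$. We endow the space of column vectors with the quadratic form $x^tJ^{-1}x$, which defines a smooth quadric $Q\subset\P^{n+1}$.

\subsection{Singularities}
Let $\Gr$ be the Grassmannian of $2$-planes in $\kb^{\,n+2}$, and set
\[
\widetilde\Mat=\{(M,L)\in\Mat\times\Gr\;;\;ML=0\}.
\]
This is a vector bundle over $\Gr$. Its projection to $\Mat$ is proper, and is an isomorphism over the matrices of rank $n$. In a standard chart,
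\[
L=\mathrm{Im}\begin{pmatrix}T\\ I_2\end{pmatrix},\qquad M=(P\mid -PT),
\]
where $T$ has size $n\times2$ and $P$ has size $n\times n$. The Jacobian of $(P,T)\mapsto M$ is $\pm\det(P)^2$, and the ideal $\fa$ of maximal minors of $M$ pulls back to $(\det P)$. With $J_2=\mathrm{diag}(1,-c)$, we have
\begin{equation}\label{eq:gram}
F=\det(P)^2\det(I_n+TJ_2T^t)=-c\,\det(P)^2\det(\gamma),
\end{equation}
where $\gamma=J_2^{-1}+T^tT$ is the Gram matrix of the quadratic form on $L$. The other charts are obtained by permuting the columns, and the same formulas hold there up to non-zero constants.

Let $\mathcal D\subset\Gr$ be the divisor $\{\det\gamma=0\}$, and let $\fb$ be the ideal generated by the entries of $\gamma$. The map sending a pair of independent vectors to its Gram matrix is smooth, because the quadratic form is non-degenerate. So, up to smooth morphisms, $\mathcal D$ is the quadric cone in $\A^3$ and $\fb$ is the ideal of its vertex.

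\begin{pro}\label{pro:mild}
For a general matrix $M$ of linear forms, the hypersurface $B$ is mildly singular.
\end{pro}

\begin{proof}
Let us check Property (a). Among the matrices of rank $n$, the singular locus of $\mathcal B$ is the zero set of $\fb$; it has codimension $3$, and $\mathcal B$ has transversal ordinary double points along it. The matrices of rank $<n$ form an irreducible variety of codimension $3$. Near a general one, the first $n-1$ rows span a subspace which is non-degenerate for $J$. Up to a unit, $F$ is then the value of $J$ on the projection of the last row to the $3$-dimensional orthogonal complement of that subspace. This is again a transversal ordinary double point. The remaining singular points form a set of codimension $\geq 4$, which a general $\P^3\subset\P(\Mat)$ avoids. This gives (a).

We now check Property (b). Blowing up the vertex of the quadric cone shows that $(\Gr,\mathcal D\cdot\fb)$ is log canonical: the exceptional divisor has log discrepancy $3-2-1=0$. Thus $(\Mat,\mathcal B\cdot\fb)$ is log canonical on the set of matrices of rank $n$.

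By \eqref{eq:gram} and the computation of the Jacobian, $(\Mat,\mathcal B\cdot\fa)$ is log canonical if and only if
\[
\big(\widetilde\Mat,\;\{\det P=0\}+\mathcal D\big)
\]
is log canonical. In each chart, this last pair is a product of two log canonical pairs, since the generic determinant has log canonical threshold $1$ (see \cite{Docampo}). So it is log canonical.

By (P1), both statements restrict to $\P^n$. Let $W\subset\P^n$ be a subvariety of codimension $\geq 3$. At its generic point, either $\fa\subset I_W$, or $M$ has rank $n$ and $\fb\subset I_W$, or $B$ is smooth or empty. In all three cases, $(\P^n,B\cdot I_W)$ is log canonical there.
\end{proof}

\begin{rem}\label{rem:mult}
The matrices of rank $n-j$ have codimension $j(j+2)$, and the maximal minors vanish to order $j$ along them. By the Cauchy--Binet formula, $B$ has points of multiplicity $\geq 2j$ as soon as $j(j+2)\leq n$.
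\end{rem}

\subsection{A small resolution}
Consider the two $\bfk$-varieties
\[
V=\{w^2=c\,f(y)\},\qquad Y=\{(x,y)\in Q\times\P^n\;;\;M(y)\,x=0\}.
\]
Let $h$ and $H$ be the pull-backs to $Y$ of the hyperplane classes of $Q$ and $\P^n$.

\begin{pro}\label{pro:small}
For a general $M$, the variety $Y$ is smooth, the projection $Y\to Q$ is birational, and there is a birational $\bfk$-morphism $Y\to V$ that contracts no divisor. Moreover
\[
\Cl(V_\kb)=\Z H\oplus\Z h\quad\text{and}\quad\Cl(V_\kb)^\sigma=\Z H.
\]
\end{pro}

\begin{proof}
The variety $Y$ is the intersection of $n$ general divisors of bidegree $(1,1)$ in $Q\times\P^n$. So it is smooth and geometrically irreducible, of dimension $n\geq 3$, and the Lefschetz theorem gives $\Pic(Y_\kb)=\Z H\oplus\Z h$. The fibres of $Y\to Q$ are non-empty linear spaces, and $\dim Y=\dim Q$; hence this morphism is birational.

The fibre of $Y$ over a general $y\in\P^n$ is the intersection of $Q$ with the line $\P(\ker M(y))$. So $\bfk(Y)$ is obtained from $\bfk(\P^n)$ by adjoining $\sqrt{-\det\gamma}$, and \eqref{eq:gram} shows that $\bfk(Y)=\bfk(V)$. As $V$ is normal and finite over $\P^n$, we get a birational morphism $Y\to V$.

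Its exceptional locus consists of pairs $(x,y)$ such that $M(y)$ has rank $<n$, or $\P(\ker M(y))$ is a line contained in $Q$. Fix $x\in Q$. The matrices that kill $x$ form a space of $n\times(n+1)$ matrices, in which the rank drops in codimension $2$. Those of rank $n$ are fibred homogeneously over the $\P^n$ of lines through $x$, and the lines contained in $Q$ form a subvariety of dimension $n-2$. So both conditions have codimension $2$ in the incidence variety $\{(x,M)\in Q\times\P(\Mat)\,;\,Mx=0\}$. They have codimension $\geq 2$ in $Y$, because $Y$ is the preimage of a general linear subspace of $\P(\Mat)$.

It follows that $\Cl(V_\kb)=\Pic(Y_\kb)$. For every Weil divisor $D$ on $V_\kb$, the sum $D+\sigma D$ is a pull-back from $\P^n$. Since $H$ is primitive, the invariant classes are the multiples of $H$.
\end{proof}

\subsection{Automorphisms}
We need the following theorem of Andreev, Vinberg and \'Elashvili \cite{AVE}. Consider a linear representation of a connected semisimple group. The index of a simple factor is the ratio between the trace form of the representation and the Killing form. {\sl If all the indices are greater than $1$, a general vector has a finite stabilizer.}

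\begin{pro}\label{pro:aut}
For a general $M$, we have $\Aut(V_\kb)=\{1,\sigma\}$.
\end{pro}

\begin{proof}
View $M$ as a tensor of format $n\times(n+1)\times(n+2)$, with the action of $\SL_n\times\SL_{n+1}\times\SL_{n+2}$. The smallest index is $n(n+1)/(2n+4)>1$, so a general tensor has a finite stabilizer. The group is semisimple and its dimension is smaller than that of the representation, so there is a non-constant homogeneous invariant. Therefore, the line spanned by a general tensor has a finite stabilizer $\Sigma_M$ in $\PGL_n\times\PGL_{n+1}\times\PGL_{n+2}$.

Say that $M$ is good if the projection of $\Sigma_M$ to $\PGL_{n+2}$ contains no non-trivial element preserving $Q$. This is a constructible condition. A non-trivial projective transformation does not preserve a general quadric; so, if $\Sigma_M$ is finite, a general translate of $M$ under $\GL_{n+2}$ is good. Thus good tensors are dense, and a general $M$ is good.

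Let $g$ be an automorphism of $V_\kb$. It fixes $H=-K_V$, and acts by a sign on the rank $1$ group of classes $D$ with $D\cdot H^{n-1}=0$. By Proposition~\ref{pro:small}, the sign of $\sigma$ is $-1$. Composing with $\sigma$ if necessary, we may assume that $g$ fixes both $H$ and $h$. The complete linear systems $\vert h\vert$ and $\vert H\vert$ define the projections of $Y$ to $Q$ and $\P^n$. So $g$ is induced by an element of $\Aut(Q)\times\PGL_{n+1}$ preserving $Y$.

The sheaves $\cO(1-j,1-j)$ on $Q\times\P^n$ have no cohomology for $2\leq j\leq n$. The Koszul complex then shows that the forms of bidegree $(1,1)$ vanishing on $Y$ are spanned by the $n$ entries of $M(y)x$. Hence $g$ comes from an element of $\Sigma_M$. Since $M$ is good, $g$ acts trivially on $Q$, and since $Y\to Q$ is birational, $g$ is the identity.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem A]
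Multiplication of $w$ by $\sqrt c$ identifies $X$ with $V$ over $\bfk(\sqrt c)$. Over this field, $Q$ contains the point $[0:\dots:0:1:\sqrt c]$, so it is rational. Assertion~(3) follows from Proposition~\ref{pro:small}.

The classes $H$ and $h$ are defined over $\bfk$ on $V$. The Galois actions on $X_\kb$ and $V_\kb$ differ by $\sigma$ exactly for the elements that change the sign of $\sqrt c$. So the Galois group acts on $\Cl(X_\kb)$ through $\{1,\sigma\}$, and its invariants are $\Z H$. As $\Cl(X)$ injects into these invariants, $\Cl(X)=\Z H=\Z K_X$.

Proposition~\ref{pro:mild} and Theorem~B, with $G$ trivial, now give Assertion~(1). In particular $\Bir(X)=\Aut(X)$, and Assertion~(2) follows from Proposition~\ref{pro:aut}.
\end{proof}

\begin{proof}[Proof of Corollary C]
Take $\bfk=\R$ and $G=\{1,\sigma\}$. By Proposition~\ref{pro:small}, the variety $V_\C$ is rational and $\Cl(V_\C)^G$ has rank $1$. By Proposition~\ref{pro:mild} and Theorem~B, it is $G$-birationally superrigid. So every element of $\Bir(V_\C)\simeq\Bir(\P^n_\C)$ that commutes with $\sigma$ is an automorphism of $V_\C$, and Proposition~\ref{pro:aut} shows that it belongs to $G$.
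\end{proof}

\section{Open problems}

Our construction needs singularities, since a smooth double space of index one and dimension $\geq 3$ is superrigid over $\kb$.

\begin{que}
Is there, in every dimension, a smooth real Fano variety which is birationally superrigid and has a rational complexification?
\end{que}

Superrigidity says nothing about dominant maps of degree greater than $1$.

\begin{que}
Is the real variety $w^2=\det(MM^t)$ unirational over $\R$?
\end{que}

We used the characteristic zero hypothesis in the ramification formula, in the Bertini theorems and in the inversion of adjunction.

\begin{que}
Do Theorems A and B hold over infinite fields of odd characteristic?
\end{que}

\end{document}
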